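\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cd}{\mathcal{D}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\qform}[1]{{\langle{#1}\rangle}}
\newcommand{\sep}{{\mathrm{sep}}}
\newcommand{\hyp}{{\mathrm{hyp}}}
\newcommand{\td}{{\mathrm{td}}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
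\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\title[Classification and decomposability of unitary involutions]{Classification and decomposability of unitary involutions via the Arason invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine in which degrees the relative Arason invariant of Barry, Masquelein and Qu\'eguiner-Mathieu classifies unitary involutions. It does so in degree at most $4$, with no condition on the algebra, and it fails in every degree $n\geq 5$ and for every index. For involutions with split discriminant algebra, it is classifying exactly in degrees $2$, $4$ and $6$. In degree $8$, we use groups of type ${\sf E}_7$ to define an absolute degree $3$ invariant for unitary involutions with split discriminant algebra on algebras of exponent at most $2$, division algebras included. We prove that this invariant vanishes if and only if the involution is totally decomposable. In index at most $4$, this answers a question left open by the same authors.
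\end{abstract}

\maketitle

\section{Introduction and notations}

A quadratic form in $I^3$ with trivial Arason invariant is hyperbolic if its dimension is less than $16$, and is similar to a Pfister form if its dimension is $16$. The Rost invariant makes it possible to look for analogues of these two facts for hermitian forms and involutions; see \cite{BP} and the survey \cite{Ti10}. In unitary type, Barry, Masquelein and Qu\'eguiner-Mathieu \cite{BMQ} attach a relative Arason invariant $e_3^{\tau_0}(\tau)$ to two involutions $\tau_0$ and $\tau$ of the same algebra, assumed to have isomorphic discriminant algebras if the degree is even. In this paper we determine when this invariant classifies involutions, and we show that it leads to a decomposability criterion in degree $8$.

The invariant is known to be classifying in degree $3$, see \cite[(19.6)]{KMRT} and \cite[Example 2.3]{BMQ}. In degree $4$, Theorem 6.1 of \cite{BMQ} shows that if $e_3^{\tau_0}(\tau)=0$, then $\tau$ is isomorphic either to $\tau_0$ or to its conjugate under the non-trivial automorphism of the center. It yields a classification under an extra hypothesis, which makes this ambiguity disappear. In degree $6$, some cases with split discriminant algebra are settled in \cite[\S 6.3]{BMQ}. Garibaldi \cite[\S 1]{Ga01} had treated quasi-split base points in degree at most $6$, and given a counterexample in degree $7$. Cohomological criteria for total decomposability are available for orthogonal involutions in degrees $4$ and $8$ \cite{KMRT}, for unitary involutions in degree $4$ \cite{KQ}, and for symplectic involutions in degree $8$ \cite{GPT}; see also \cite{BGBT}. For unitary involutions in degree $8$ and index at most $4$, a candidate $e_3^{\td}$ is proposed in \cite[\S 6.2]{BMQ}. Whether its vanishing implies total decomposability is left open there, except for split algebras and for certain orthogonal sums. The more recent invariants of Hu and Lourdeaux \cite{HL} detect hyperbolicity. They do not address this question, since a hyperbolic involution need not be totally decomposable \cite[Example 6.9]{BMQ}.

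Section \ref{class.section} solves the classification problem. We prove that the relative Arason invariant is classifying in degree $4$ without any hypothesis, and in degree $6$ whenever the discriminant algebra is split. These results are optimal: there are counterexamples for every degree $n\geq 5$ and every index, and counterexamples with split discriminant algebra for every even degree $n\geq 8$ and every index that can occur. See Theorem \ref{class.thm}.

Sections \ref{E7.section} and \ref{abs.section} deal with degree $8$. For every algebra with unitary involution $(B,\tau)$ of degree $8$, exponent at most $2$ and split discriminant algebra $\cd(\tau)$, we define an absolute invariant $e_3(\tau)$. No base point is needed, and $B$ may be a division algebra. Theorem \ref{dec.thm} then states that, for an arbitrary $(B,\tau)$ of degree $8$,
\[(B,\tau)\mbox{ is totally decomposable}\iff 2[B]=0,\quad [\cd(\tau)]=0\quad\mbox{and}\quad e_3(\tau)=0.\]
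In index at most $4$ we have $e_3=e_3^{\td}$, so the question of \cite{BMQ} has a positive answer (Corollary \ref{td.cor}).

The proof realizes $\SU(B,\tau)/\mu_2$ as the fixed group of an involution on a group of type ${\sf E}_7$. We show that this group can be chosen split exactly when $(B,\tau)$ is totally decomposable, and we conclude with Garibaldi's theorem on the kernel of the Rost invariant in type ${\sf E}_7$. Exceptional groups have been used in a similar spirit for the inclusions ${\sf C}_4\subset{\sf E}_6$ in \cite{GPT} and ${\sf D}_8\subset{\sf E}_8$ in \cite{Ga09}. The use of parabolic subgroups that are opposite to their image under an involution goes back to Vust \cite{Vu}; Geldhauser and Petrov \cite{GP} apply it to another symmetric space of ${\sf E}_7$.

\subsection*{Notations and preliminary results}

As in \cite{BMQ}, all fields have characteristic different from $2$. Our terminology is that of \cite{KMRT}. We fix a quadratic \'etale algebra $F'=F[X]/(X^2-\delta)$, with non-trivial automorphism $\iota$, and $(B,\tau)$ denotes an algebra with center $F'$ and $F'/F$-unitary involution. Two such involutions of $B$ are \emph{isomorphic} if they are conjugate under an $F'$-linear automorphism of $B$. If $B$ has degree $2m$, the discriminant algebra satisfies $\cd(\tau)_{F'}\sim B^{\otimes m}$ \cite[(10.30)]{KMRT}, and it is split if $\tau$ is hyperbolic.

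We call $(B,\tau)$ \emph{totally decomposable} if it is a tensor product over $F'$ of quaternion algebras with unitary involution. By Albert's theorem \cite[(2.22)]{KMRT}, in degree $8$ this means that
\begin{equation}\label{dec.eq}
(B,\tau)\simeq\bigotimes_{i=1}^3\bigl((a_i,b_i),\gamma_i\bigr)\otimes_F(F',\iota)
\end{equation}
for some $a_i,b_i\in F^\times$, where $\gamma_i$ is the canonical involution. In this case $2[B]=0$, and $\cd(\tau)$ is split by \cite[Prop. 4.3]{BMQ}.

Let $H^3(F)=H^3(F,\mq/\mz(2))$. For an absolutely almost simple simply connected group $G$, we write $\rho_G\colon H^1(F,G)\to H^3(F)$ for the Rost invariant, and $G_\xi$ for the twist of $G$ by a cocycle $\xi$. We use the following results.
\begin{enumerate}
\item[(R1)] If $i\colon G\to G'$ has Rost multiplier $k$, then $\rho_{G'}\circ i_*=k\rho_G$ \cite[Thm. 9.11]{GMS}.
\item[(R2)] If $\xi'\in H^1(F,G_\xi)$ corresponds to $\xi''\in H^1(F,G)$ under the twisting bijection, then $\rho_G(\xi'')=\rho_G(\xi)+\rho_{G_\xi}(\xi')$ \cite[Lemme 7]{Gi}.
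\item[(R3)] On classes coming from the center of $G$, the Rost invariant is given, up to sign, by a cup product with the Tits class \cite[Thm. 1.2]{GM}. In particular, it vanishes on them if the Tits class is trivial.
\item[(R4)] If $G$ is split of type ${\sf E}_7$, then $\rho_G$ has trivial kernel, in any characteristic \cite[Main Theorem 0.1]{Ga01}; see also \cite{Ch}.
\end{enumerate}

We need an explicit form of (R3) for $G=\SU(B,\tau)$ when the degree $n=2m$ is $4$ or $8$. The center of $G$ is $\mu_{n[F']}$, and by \cite[(30.13)]{KMRT},
\[H^1(F,\mu_{n[F']})=\frac{\{(x,z)\in F^\times\times F'^\times \mid x^n=N_{F'/F}(z)\}}{\{(N_{F'/F}(y),y^n)\mid y\in F'^\times\}}.\]
By Hilbert's Theorem 90, every element of this group is a product
\begin{equation}\label{center.eq}
(x,x^m)\cdot(1,y/\iota(y)),\qquad x\in F^\times,\ y\in F'^\times.
\end{equation}
The first factor is the image of $(x)\in H^1(F,\mu_2)$. By \cite[Thm. 1.11]{MPT} and \cite{GM}, the Rost invariant is additive on $H^1(F,\mu_{n[F']})$, and
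\begin{equation}\label{rostcenter.eq}
\rho_G(x,x^m)=(x)\cdot[\cd(\tau)],\qquad \rho_G(1,y/\iota(y))=\pm\cores_{F'/F}\bigl((y)\cdot[B]\bigr).
\end{equation}

Now let $\tau_0$ and $\tau$ be two unitary involutions of $B$, of arbitrary degree $n$. The involution $\tau$ defines a class $\eta\in H^1(F,\PGU(B,\tau_0))$, which is trivial if and only if $\tau\simeq\tau_0$. This class lifts to some $\xi\in H^1(F,\SU(B,\tau_0))$ if and only if $n$ is odd or $\cd(\tau)\simeq\cd(\tau_0)$. In that case the relative Arason invariant \cite[Def. 2.2]{BMQ} is
\[e_3^{\tau_0}(\tau)=\rho_{\SU(B,\tau_0)}(\xi)\in H^3(F)\big/\bigl(F^\times\cdot[\cd(\tau_0)]+\cores_{F'/F}(F'^\times\cdot[B])\bigr),\]
where the term $F^\times\cdot[\cd(\tau_0)]$ is omitted if $n$ is odd. It is compatible with scalar extension, and it vanishes if $\tau\simeq\tau_0$. If $B$ is split, $\tau_0=\ad_{h_0}$, and $\xi$ corresponds to the hermitian form $h$, then
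\begin{equation}\label{split.eq}
\rho_{\SU(B,\tau_0)}(\xi)=e_3(q_h-q_{h_0}),
\end{equation}
where $q_h(v)=h(v,v)$ is the trace form \cite[(31.44)]{KMRT}.

\begin{lem}\label{lift.lem}
If $n=4$ and $e_3^{\tau_0}(\tau)=0$, then $\eta$ has a lift $\xi$ with $\rho_{\SU(B,\tau_0)}(\xi)=0$.
\end{lem}
\begin{proof}
Pick any lift $\xi$. Multiplying it by $c\in H^1(F,\mu_{4[F']})$ gives another lift, and by (R2) adds $\rho_{\SU(B,\tau)}(c)$ to the Rost invariant. By \eqref{rostcenter.eq}, every element of $F^\times\cdot[\cd(\tau_0)]+\cores_{F'/F}(F'^\times\cdot[B])$ is obtained in this way.
\end{proof}

\section{Classification by the relative Arason invariant}\label{class.section}

The aim of this section is to prove the following result.

\begin{thm}\label{class.thm}
Consider triples $(B,\tau_0,\tau)$, where $B$ has degree $n$ and $\tau_0$, $\tau$ are $F'/F$-unitary involutions of $B$, with isomorphic discriminant algebras if $n$ is even.
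\begin{enumerate}
\item[(a)] If $n\leq 4$, then $\tau\simeq\tau_0$ if and only if $e_3^{\tau_0}(\tau)=0$.
\item[(b)] The same holds if $n=6$ and $\cd(\tau_0)$ is split.
\item[(c)] For every $n\geq 5$ and every divisor $d$ of $n$, there is a triple over a suitable field such that $B$ has index $d$, $e_3^{\tau_0}(\tau)=0$ and $\tau\not\simeq\tau_0$.
\item[(d)] Assume $n\geq 8$ is even, and that $d$ is odd in case $n\equiv 2\bmod 4$. Then the triple in {\rm (c)} can be chosen with $\cd(\tau_0)$ split.
\end{enumerate}
\end{thm}

\begin{remark}
The condition on $d$ in (d) is necessary. Indeed, if $\cd(\tau_0)$ is split, then the exponent of $B$ divides $n/2$.
\end{remark}

Assertion (a) is trivial for $n=1$ and known for $n=2$ and $n=3$, see \cite[\S 1 and Example 2.3]{BMQ}. The remaining assertions are proved in the next three subsections.

\subsection{Algebras of degree $4$}

As in \cite{BMQ}, we use the exceptional isomorphism ${\sf A}_3={\sf D}_3$. The new point is to follow the torsor under the special orthogonal group, and not only the associated hermitian form. For split algebras, the next proposition is contained in \cite[\S 1]{Ga01}.

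\begin{prop}\label{spin.prop}
Let $(A,\sigma)$ be a central simple $F$-algebra of degree $6$ with orthogonal involution. If $\xi\in H^1(F,\Spin(A,\sigma))$ has trivial Rost invariant, then its image $\zeta\in H^1(F,\Orth^+(A,\sigma))$ is trivial.
\end{prop}

\begin{proof}
Write $(A,\sigma)=(\End_Q(M),\ad_{h_0})$, where $Q$ is either $F$ or a quaternion division algebra, and $h_0$ is hermitian with respect to an orthogonal involution of $Q$. The image of $\zeta$ in $H^1(F,\Orth(h_0))$ is the class of a hermitian form $h$ on $M$.

We first show that $h\simeq h_0$. Let $E$ be the function field of the Severi--Brauer variety of $Q$. Over $E$, Morita equivalence turns $h$ and $h_0$ into $6$-dimensional quadratic forms $q$ and $q_0$. The form $q\perp-q_0$ lies in $I^3(E)$, and its Arason invariant is the Rost invariant of $\xi_E$ \cite[p. 437]{KMRT}, which is zero. So it is a $12$-dimensional form in $I^4(E)$, and it is hyperbolic by the Arason--Pfister Hauptsatz. A hermitian form of orthogonal type over $Q$ which is hyperbolic over $E$ is hyperbolic, by \cite{De} or \cite{PSS}. Hence $h\perp -h_0$ is hyperbolic, and $h\simeq h_0$ by Witt cancellation.

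In view of the exact sequence
\[\Orth(h_0)(F)\to\{\pm1\}\xrightarrow{\ \partial\ }H^1(F,\Orth^+(h_0))\to H^1(F,\Orth(h_0)),\]
either $\zeta$ is trivial or $\zeta=\partial(-1)$. If $Q=F$, reflections show that $\partial(-1)$ is trivial. So assume that $Q$ is a quaternion algebra and $\zeta=\partial(-1)$. Write $h_0=h_1\perp h_2$ with $h_1$ of rank $1$, so that $T=\Orth^+(h_1)$ is a one-dimensional torus in $\Orth^+(h_0)$. The map $\partial$ factors through the analogous map for $h_1$. Therefore $\zeta$ is the image of some $\zeta_1\in H^1(F,T)$.

Let $\widetilde T$ be the preimage of $T$ in $\Spin(h_0)$. Over $F_\sep$, the map $\widetilde T\to T$ is the covering $\Spin_2\to\Orth_2^+$, so it is an isogeny of degree $2$ between one-dimensional tori. It can therefore be identified over $F$ with the squaring map of $T$. Since $T$ splits over an extension of degree at most $2$, the group $H^1(F,T)$ is killed by $2$. Thus $H^1(F,\widetilde T)\to H^1(F,T)$ is zero, and the connecting map $H^1(F,T)\to H^2(F,\mu_2)$ is injective. Now $\zeta_1$ and $\zeta$ have the same image in $H^2(F,\mu_2)$, and this image is zero because $\zeta$ lifts to $\xi$. So $\zeta_1$ is trivial, and so is $\zeta$.
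\end{proof}

\begin{proof}[Proof of Theorem \ref{class.thm}{\rm (a)} for $n=4$]
Let $A=\cd(\tau_0)$, with its canonical orthogonal involution $\sigma$. By \cite[\S 15.D]{KMRT}, we have $\SU(B,\tau_0)\simeq\Spin(A,\sigma)$ and $\PGU(B,\tau_0)\simeq\PGO^+(A,\sigma)$. Assume $e_3^{\tau_0}(\tau)=0$, and choose a lift $\xi$ of $\eta$ as in Lemma \ref{lift.lem}. The map $\Spin(A,\sigma)\to\PGO^+(A,\sigma)$ factors through $\Orth^+(A,\sigma)$. So $\eta$ is trivial by Proposition \ref{spin.prop}, that is, $\tau\simeq\tau_0$.
\end{proof}

Outer automorphisms of $\SU(B,\tau)$ defined over $F$ correspond to $\iota$-semilinear automorphisms of $(B,\tau)$ \cite[(26.9)]{KMRT}. For one to exist, the algebra $B$ itself must have an $\iota$-semilinear automorphism, which means that $2[B]=0$. The Arason invariant gives the only further obstruction in degree $4$.

\begin{cor}
Let $(B,\tau)$ have degree $4$, let $\varphi$ be an $\iota$-semilinear automorphism of $B$, and let $\tau'=\varphi\tau\varphi^{-1}$. The group $\SU(B,\tau)$ has an outer automorphism defined over $F$ if and only if $e_3^\tau(\tau')=0$.
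\end{cor}
\begin{proof}
As $F$-algebras with involution, $(B,\tau)$ and $(B,\tau')$ are isomorphic, so $\cd(\tau)\simeq\cd(\tau')$. The $\iota$-semilinear automorphisms of $B$ are the maps $\Int(b)\circ\varphi$. One of them commutes with $\tau$ if and only if $\tau'\simeq\tau$.
\end{proof}

\begin{remark}
By \cite[Thm. 1.1(2)]{QT}, there are examples in degree $4$ where $\varphi$ exists and $\SU(B,\tau)$ has no outer automorphism over $F$. For these, $e_3^\tau(\tau')\neq0$ although $(B,\tau)$ and $(B,\tau')$ are $F$-isomorphic. So the invariant does separate an involution from its conjugate, and the converse of the implication in \cite[Thm. 6.1(a)]{BMQ} is false.
\end{remark}

\subsection{Algebras of degree $6$}

When $B$ is split, Theorem \ref{class.thm}(b) is \cite[Prop. 6.16]{BMQ}, which rests on a theorem of Hoffmann \cite{Ho}. We reduce to this case by the transfer argument of \cite{BL}.

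\begin{proof}[Proof of Theorem \ref{class.thm}{\rm (b)}]
We may assume that $F'$ is a field, since otherwise all unitary involutions of $B$ are isomorphic, and that $B$ is not split. As $B^{\otimes 3}\sim\cd(\tau_0)_{F'}$ is split, $B=M_2(D)$ for a division algebra $D$ of degree $3$. Fix a unitary involution of $D$, and write $\tau_0=\ad_{h_0}$ and $\tau=\ad_h$ for hermitian forms of rank $2$ over $D$. A non-central symmetric element of $D$ generates a cubic field extension $L/F$ such that $L\otimes_F F'$ splits $D$.

Assume $e_3^{\tau_0}(\tau)=0$. By the split case, $h_L\simeq\qform{\lambda}(h_0)_L$ for some $\lambda\in L^\times$. Write $L=F(x)$, taking $x=\lambda$ if $\lambda\notin F$, and let $s\colon L\to F$ be the linear form with $s(1)=1$ and $s(x)=s(x^2)=0$. In $W(F)$ we have $s_*\qform{1}=\qform{1}$ and $s_*\qform{x}=\qform{N_{L/F}(x)}$ \cite[Chap. VII, \S 2]{Lam}. Hence $s_*\qform{\lambda}=\qform{\mu}$ for some $\mu\in F^\times$. By Frobenius reciprocity, $h$ and $\qform{\mu}h_0$ are Witt equivalent. They have the same rank, so they are isometric, and $\tau\simeq\tau_0$.
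\end{proof}

\subsection{Counterexamples}

We globalize the signature argument used in \cite[\S 1]{Ga01}. Let $F=\mq$ and $F'=\mq(\sqrt{-1})$. For $d\geq1$, let $D_d$ be the central division $F'$-algebra with local invariants $1/d$ and $-1/d$ at the two primes above $5$, and $0$ elsewhere. It has index $d$ and trivial corestriction. So for $d\mid n$, the algebra $B_{n,d}=M_{n/d}(D_d)$ has unitary involutions \cite[(3.1)]{KMRT}.

Over $\mr$, such an involution is adjoint to the hermitian form $h_{p,q}=p\qform{1}\perp q\qform{-1}$ for some $p,q$, and its signature $|p-q|$ depends only on its isomorphism class. The algebra $B_{n,d}$ has an involution of signature $n$. Indeed, given any $\tau_1$, the invertible real $\tau_1$-symmetric elements $s$ such that $\Int(s)\circ\tau_1$ has signature $n$ form a non-empty open set, which contains a rational point.

\begin{lem}\label{real.lem}
Let $\tau_0$ be a unitary involution of $B=B_{n,d}$ which is adjoint over $\mr$ to $h_{p,q}$, and let $k\in\{2,4\}$ with $k\leq p$. There is a class $\xi\in H^1(\mq,\SU(B,\tau_0))$ such that the corresponding involution $\tau$ is adjoint over $\mr$ to $h_{p-k,q+k}$. Its Rost invariant is killed by $2$, and is zero if $k=4$.
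\end{lem}
\begin{proof}
Since $k$ is even, the form $h_{p-k,q+k}$ defines a class in $H^1(\mr,\SU(B,\tau_0))$ \cite[(29.19)]{KMRT}. The map $H^1(\mq,\SU(B,\tau_0))\to H^1(\mr,\SU(B,\tau_0))$ is surjective \cite[Thm. 6.6]{PR}, so $\xi$ exists. The map $H^3(\mq)\to H^3(\mr)=\mz/2$ is injective \cite[I, Thm. 4.10(c)]{Mi}. By \eqref{split.eq}, the Rost invariant of $\xi_\mr$ is $e_3(-4k\qform{1})$, which is zero for $k=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class.thm}{\rm (c)} and {\rm (d)}]
For (c), apply the lemma with $(p,q)=(n,0)$ and $k=4$. We get $e_3^{\tau_0}(\tau)=0$, while the signatures $n$ and $|n-8|$ are different because $n\geq5$.

For (d), write $n=2m$ with $m\geq4$. If $d$ divides $m$, then $B_{n,d}$ has a hyperbolic involution $\tau_0$, and $\cd(\tau_0)$ is split. The lemma with $k=4$ provides $\tau$ of signature $8$ with $e_3^{\tau_0}(\tau)=0$.

If $d$ does not divide $m$, the hypothesis on $d$ implies that $d$ and $m$ are even. Let $B'=B_{m,d/2}$, let $\tau_0'$ be an involution of $B'$ of signature $m$, and let $\xi'$ and $\tau'$ be given by the lemma with $k=2$. Over the rational function field $K=\mq(x,y)$, consider
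\[B=B'\otimes_\mq(x,y),\qquad\tau_0=\tau_0'\otimes\gamma,\qquad\tau=\tau'\otimes\gamma,\]
where $\gamma$ is the canonical involution of the quaternion $K$-algebra $(x,y)$. The algebra $D_{d/2}\otimes(x,y)$ is the ring of fractions of a twisted polynomial ring over $D_{d/2}$, so $B$ has index $d$. The embedding $\SU(B',\tau_0')_K\to\SU(B,\tau_0)$ is a form of the diagonal embedding $\SL_m\to\SL_{2m}$, so it has Rost multiplier $2$. By (R1) and the lemma, the image of $\xi'$ has trivial Rost invariant. Thus $e_3^{\tau_0}(\tau)=0$. At an ordering of $K$ with $x,y<0$, the signatures of $\tau_0$ and $\tau$ are $2m$ and $2|m-4|$, so $\tau\not\simeq\tau_0$.

It remains to check that $\cd(\tau_0)$ is split. The Brauer group of $K$ injects into that of the function field of the Weil restriction of the Severi--Brauer variety of $B'_K$, see \cite[Proof of (10.36)]{KMRT}. Over this field $B'$ is split, so $\tau_0'$ has an orthogonal descent and $\tau_0$ has a symplectic descent. Since $m$ is even, $\cd(\tau_0)$ is split by \cite[Prop. 4.3]{BMQ}.
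\end{proof}

\section{Unitary involutions and groups of type ${\sf E}_7$}\label{E7.section}

From now on, $B$ has degree $8$. In this section, we translate total decomposability into a property of a group of type ${\sf E}_7$ containing $\SU(B,\tau)/\mu_2$.

\subsection{Elementary abelian groups of automorphisms}

Let $\mathfrak s=\{b\in B\mid\tau(b)=-b,\ \Trd_B(b)=0\}$ be the Lie algebra of $\SU(B,\tau)$. The next lemma is a version with involution of the usual argument on armatures \cite{Ti81b}.

\begin{lem}\label{arm.lem}
Let $S$ be a finite elementary abelian $2$-group of $F'$-linear automorphisms of $(B,\tau)$ which fixes no non-zero element of $\mathfrak s$. Then $|S|\leq64$. If $|S|=64$, there is a decomposition \eqref{dec.eq} such that $S$ is generated by the $\Int(u_i)$ and $\Int(v_i)$, where $u_i,v_i$ are the standard generators of $(a_i,b_i)$.
\end{lem}
\begin{proof}
We have $B=F'\oplus(\mathfrak s\otimes_FF')$, so the fixed algebra of $S$ is $F'$. Write each $s\in S$ as $\Int(u_s)$. Then $\tau(u_s)u_s\in F^\times$ and $u_s^2\in F'^\times$. The commutators $c(s,t)=u_su_tu_s^{-1}u_t^{-1}\in F'^\times$ define an alternating pairing on $S$. Its values have square $1$ and norm $1$, so they are fixed by $\iota$ and equal to $\pm1$. If $c(s,t)=1$ for all $t$, then $u_s$ is fixed by $S$, hence central, and $s=1$. So $c$ is non-degenerate, and $S$ has a symplectic basis $\Int(u_1),\Int(v_1),\dots,\Int(u_r),\Int(v_r)$.

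If $u$ is one of the $u_i,v_i$, then $\tau(u)=\lambda u$ for some $\lambda\in F'^\times$ of norm $1$. By Hilbert's Theorem 90, we may rescale $u$ so that $\tau(u)=-u$, and then $u^2\in F^\times$. Each pair $u_i,v_i$ now generates a quaternion $F$-algebra $(a_i,b_i)$ on which $\tau$ is the canonical involution, and these algebras commute with each other. So $\bigotimes_{i=1}^r(a_i,b_i)\otimes_FF'$ embeds in $B$. Hence $|S|=4^r\leq64$, and the embedding is onto if equality holds.
\end{proof}

\subsection{Chevalley involutions}\label{chev.section}

Let $G$ be a simply connected group of type ${\sf E}_7$ over $F$. Its center is $Z=\mu_2$, and its automorphism group is $\overline G=G/Z$. An $F$-automorphism $\theta$ of $G$ is a \emph{Chevalley involution} if, over $F_\sep$, it acts by inversion on some maximal torus.

If $G$ is split, every split maximal torus $T$ is inverted by a Chevalley involution $\theta$ of order $2$. Any other automorphism inverting $T$ has the form $t\theta$ with $t$ in $\overline T=T/Z$. Over $F_\sep$ we have $t=u^2$ for some $u\in\overline T$, and $t\theta=u\theta u^{-1}$. Since maximal tori are conjugate over $F_\sep$, so are Chevalley involutions.

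The fixed group $H=G^\theta$ is smooth, with Lie algebra $\Lie(G)^\theta$, and it is connected \cite[\S 8]{St}. If $\theta$ inverts the split maximal torus $T$, and the $X_\alpha$ are root vectors, then
\begin{equation}\label{lie.eq}
\Lie(H)=\bigoplus_{\alpha>0}F\cdot\bigl(X_\alpha+\theta(X_\alpha)\bigr).
\end{equation}
So $H$ has dimension $63$. The fixed groups of involutions of $G$ are subgroups of maximal rank, of type ${\sf E}_6{\sf T}_1$, ${\sf D}_6{\sf A}_1$ or ${\sf A}_7$ \cite{Sp}, and of respective dimension $79$, $69$ and $63$. Therefore $H$ has type ${\sf A}_7$.

The root lattice of ${\sf A}_7$ has index $2$ in that of ${\sf E}_7$, so the center $C$ of $H$ has order $4$. It contains $Z$. By \cite[(26.9)]{KMRT}, the simply connected cover of $H$ is a map
\[j\colon\SU(B,\tau)\to H\subset G,\]
for some algebra with unitary involution $(B,\tau)$ of degree $8$, and the automorphisms of $H$ are the $F$-automorphisms of $(B,\tau)$. The inner ones are those which are linear over the center $F'$ of $B$. The kernel of $j$ is $\mu_2$, so $j$ identifies $\mathfrak s$ with $\Lie(H)$. On the centers, $j$ is the squaring map $\mu_{8[F']}\to\mu_{4[F']}\simeq C$. Finally, coroots of $H$ are coroots of $G$, and both groups are simply laced. Hence \emph{$j$ has Rost multiplier $1$}.

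\begin{lem}\label{torsion.lem}
Assume that $\theta$ inverts a split maximal torus $T$. Denote by $T[2]$ and $\overline T[2]$ the $2$-torsion subgroups of $T$ and $\overline T$.
\begin{enumerate}
\item[(a)] The group $S=T[2]/Z$ acts faithfully on $(B,\tau)$ by $F'$-linear automorphisms. It has order $64$ and fixes no non-zero element of $\mathfrak s$.
\item[(b)] The group $\overline T[2]$ commutes with $\theta$, and one of its elements induces an outer automorphism of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Both $T[2]$ and $\overline T[2]$ are constant groups of order $128$, fixed by $\theta$. In particular $T[2]\subset H$, so $S$ acts on $H$ by inner automorphisms. The group $\overline T[2]$ acts on the summand of \eqref{lie.eq} indexed by $\alpha$ through the character $\alpha$. The roots generate the character group of $\overline T$, so this action on $\Lie(H)$ is faithful. For each root $\alpha$ there is a root $\beta$ with $\langle\alpha,\beta^\vee\rangle=-1$, and then $\alpha(\beta^\vee(-1))=-1$. So $S$ has no non-zero fixed vector, which proves (a). If all the elements of $\overline T[2]$ acted by inner automorphisms, we would get a group of order $128$ contradicting Lemma \ref{arm.lem}.
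\end{proof}

\begin{lem}\label{torus.lem}
If $F$ is infinite and $G$ is split, every Chevalley involution $\theta$ of $G$ inverts a split maximal torus defined over $F$.
\end{lem}
\begin{proof}
Let $X$ be the variety of Borel subgroups of $G$. Pairs of opposite Borel subgroups form an open subset of $X\times X$. So the Borel subgroups $P$ which are opposite to $\theta(P)$ form an open subset $U$ of $X$. It is non-empty, as it contains every Borel subgroup of $G_{F_\sep}$ containing a maximal torus inverted by $\theta$. Since $X$ is rational and $F$ is infinite, there is some $P\in U(F)$. Then $T=P\cap\theta(P)$ is a $\theta$-stable maximal torus. It is split, because it lies in a Borel $F$-subgroup of a split group. The automorphism of the root system induced by $\theta$ exchanges positive and negative roots. The Dynkin diagram of ${\sf E}_7$ has no symmetry, so this automorphism is $-1$.
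\end{proof}

\subsection{Envelopes}

\begin{defi}
An \emph{envelope} of $(B,\tau)$ is a triple $(G,\theta,j)$, where $G$ is a simply connected group of type ${\sf E}_7$ with trivial Tits class, $\theta$ is a Chevalley involution of $G$, and $j\colon\SU(B,\tau)\to G^\theta$ is a central isogeny. The envelope is \emph{split} if $G$ is split.
\end{defi}

If we twist $G$ by a cocycle with values in the centralizer of $\theta$ in $\overline G$, then $\theta$ descends to a Chevalley involution of the twisted group, and its fixed group is the corresponding twist of $H$. We use two cases of this construction. A cocycle with values in $H$ does not change the Tits class of $G$, so it produces an envelope of the twisted algebra with involution. In the situation of Lemma \ref{torsion.lem}, a cocycle with values in $\overline T[2]$ does not change the torus $T$, so it produces a split envelope.

\begin{prop}\label{splitenv.prop}
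The algebra with involution $(B,\tau)$ has a split envelope if and only if it is totally decomposable.
\end{prop}
\begin{proof}
Assume that there is a split envelope. If $F$ is infinite, Lemmas \ref{torus.lem}, \ref{torsion.lem}(a) and \ref{arm.lem} show that $(B,\tau)$ is totally decomposable. If $F$ is finite, then $B$ is split and all its unitary involutions are isomorphic, so the conclusion is clear.

For the converse, start with a split group $G$ and a Chevalley involution $\theta$ inverting a split maximal torus $T$. This gives a split envelope of some $(B_1,\tau_1)$, with center $F[X]/(X^2-\delta_1)$. By Lemma \ref{torsion.lem}(b), some $s\in\overline T[2]$ acts non-trivially on this center. Twist by the homomorphism $\Gal(F_\sep/F)\to\{1,s\}$ given by the square class of $\delta\delta_1$. We may then assume that $B_1$ has center $F'$.

By Lemmas \ref{torsion.lem}(a) and \ref{arm.lem}, $(B_1,\tau_1)$ has a decomposition \eqref{dec.eq} such that $S\subset\overline T[2]$ is generated by the $\Int(u_i)$ and $\Int(v_i)$. For $x\in F^\times$, let $\chi_x$ be the associated character with values in $\mz/2$. Given $x_i,y_i\in F^\times$, twist by the homomorphism
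\[\Gal(F_\sep/F)\to S,\qquad g\mapsto\prod_{i=1}^3\Int(v_i)^{\chi_{x_i}(g)}\Int(u_i)^{\chi_{y_i}(g)}.\]
The skew-symmetric elements $\sqrt{x_i}\,u_i$ and $\sqrt{y_i}\,v_i$ are fixed by the twisted Galois action. Hence we obtain a split envelope of
\[\bigotimes_{i=1}^3\bigl((a_ix_i,b_iy_i),\gamma_i\bigr)\otimes_F(F',\iota).\]
Every totally decomposable algebra with involution with center $F'$ has this form.
\end{proof}

\begin{prop}\label{exist.prop}
If $2[B]=0$ and $\cd(\tau)$ is split, then $(B,\tau)$ has an envelope.
\end{prop}
\begin{proof}
Let $B_0=M_8(F')$, with its hyperbolic involution $\tau_0$. It is totally decomposable, so it has an envelope $(G,\theta,j)$. Let $\eta\in H^1(F,\PGU(B_0,\tau_0))$ be the class of $(B,\tau)$. It suffices to lift $\eta$ to $H^1(F,H)$, where $H=\SU(B_0,\tau_0)/\mu_2$.

The group $\SU(B_0,\tau_0)$ is quasi-split, so the image $t$ of $\eta$ in $H^2(F,\mu_{8[F']})$ is, up to sign, the Tits class of $\SU(B,\tau)$. The character $y\mapsto y^4$ and the restriction to $F'$ define a map
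\[H^2(F,\mu_{8[F']})\to\br(F)\times\br(F').\]
This map is injective \cite[Prop. 2.10]{CTGP}, and it sends $t$ to $([\cd(\tau)],[B])=(0,[B])$ \cite[(31.8)]{KMRT}. The class $[B]$ is killed by $2$ and has trivial corestriction. By the exactness of
\[H^2(F,\mu_2)\to H^2(F',\mu_2)\to H^2(F,\mu_2),\]
see \cite[(30.12)]{KMRT}, it is the restriction of some $a\in H^2(F,\mu_2)$. Since $y\mapsto y^4$ is trivial on $\mu_2$, the image of $a$ in $H^2(F,\mu_{8[F']})$ also maps to $(0,[B])$, so it equals $t$. Therefore $t$ vanishes in $H^2(F,C)$, where $C=\mu_{8[F']}/\mu_2$. This is the obstruction to lifting $\eta$ to $H^1(F,H)$.
\end{proof}

\section{An absolute degree $3$ invariant in degree $8$}\label{abs.section}

We now define the invariant $e_3$, prove the decomposability criterion, and compare $e_3$ with the invariants of \cite{BMQ}.

\subsection{Definition of the invariant}

A simply connected group $G$ of type ${\sf E}_7$ with trivial Tits class is the twist of the split group $G_0$ by some $\zeta\in H^1(F,G_0)$, which is unique up to the action of $H^1(F,Z)$. By (R2) and (R3), the class $r(G)=\rho_{G_0}(\zeta)\in H^3(F)$ depends only on $G$. By (R4), it is zero if and only if $G$ is split. Moreover, if $(G,\theta,j)$ is an envelope of $(B,\tau)$, then (R1) and (R2) give
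\begin{equation}\label{r.eq}
r(G_{j(\xi)})=r(G)+\rho_{\SU(B,\tau)}(\xi)\qquad\mbox{for all }\xi\in H^1(F,\SU(B,\tau)).
\end{equation}

\begin{prop}\label{coset.prop}
Assume that $2[B]=0$ and that $\cd(\tau)$ is split. As $(G,\theta,j)$ runs through the envelopes of $(B,\tau)$, the classes $r(G)$ form exactly one coset of $\cores_{F'/F}(F'^\times\cdot[B])$ in $H^3(F)$.
\end{prop}
\begin{proof}
By Proposition \ref{exist.prop}, there is an envelope $(G,\theta,j)$. Twisting it by a central class $(1,y/\iota(y))\in H^1(F,\mu_{8[F']})$ gives another envelope of $(B,\tau)$. By \eqref{r.eq} and \eqref{rostcenter.eq}, every element of the coset of $r(G)$ is obtained in this way.

Now let $(G',\theta',j')$ be any envelope. By \S\ref{chev.section}, there is an isomorphism $f\colon G\to G'$ over $F_\sep$ with $f\theta=\theta'f$. Over $F_\sep$, every automorphism of $H=G^\theta$ extends to an automorphism of $G$ commuting with $\theta$. This is clear for inner automorphisms, and follows from Lemma \ref{torsion.lem}(b) for the others. So we may assume $f\circ j=j'$.

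The cocycle $g\mapsto f^{-1}\circ{}^g\!f$ then takes its values in the automorphisms of $G$ which fix $H$ pointwise. These automorphisms form the group $C/Z$, because $H$ contains a maximal torus of $G$. Hence $G'$ is the twist of $G$ by a class $c\in H^1(F,C/Z)$. The image of $c$ in $H^2(F,Z)$ is the difference of the Tits classes of $G'$ and $G$, which is zero. So $c$ lifts to $H^1(F,C)=H^1(F,\mu_{4[F']})$.

Write a lift as $(x,x^2)\cdot(1,y/\iota(y))$, as in \eqref{center.eq}. The first factor comes from $H^1(F,Z)$, so the second one is also a lift of $c$. This second factor is the image of $(1,y/\iota(y))\in H^1(F,\mu_{8[F']})$ under the squaring map. By \eqref{r.eq} and \eqref{rostcenter.eq}, we get $r(G')=r(G)\pm\cores_{F'/F}((y)\cdot[B])$.
\end{proof}

\begin{defi}
Let $(B,\tau)$ have degree $8$, with $2[B]=0$ and $\cd(\tau)$ split. Its \emph{absolute Arason invariant} is
\[e_3(\tau)=r(G)\in H^3(F)/\cores_{F'/F}(F'^\times\cdot[B]),\]
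where $(G,\theta,j)$ is any envelope of $(B,\tau)$.
\end{defi}

\subsection{The decomposability criterion}

\begin{thm}\label{dec.thm}
An algebra with unitary involution $(B,\tau)$ of degree $8$ is totally decomposable if and only if $2[B]=0$, $\cd(\tau)$ is split and $e_3(\tau)=0$. Moreover, the invariant $e_3$ has the following properties.
\begin{enumerate}
\item[(a)] It is compatible with scalar extension.
\item[(b)] If $2[B]=0$, and $\tau_0$ and $\tau$ are unitary involutions of $B$ with split discriminant algebras, then $e_3^{\tau_0}(\tau)=e_3(\tau)-e_3(\tau_0)$.
\item[(c)] If $B$ is split and $\tau=\ad_h$ has split discriminant algebra, then $e_3(\tau)=e_3(q_h)$.
\end{enumerate}
\end{thm}

\begin{remark}
Such a criterion does not hold in degree $16$. Over $\mr$, the involution adjoint to $h_{12,4}$ has split discriminant algebra, and the trace form of $h_{12,4}$ has trivial Arason invariant. Yet this involution has signature $8$, while a totally decomposable one has signature $0$ or $16$.
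\end{remark}

\begin{proof}[Proof of Theorem \ref{dec.thm}]
The first two conditions are necessary for total decomposability, so we assume that they hold. By Proposition \ref{coset.prop}, we have $e_3(\tau)=0$ if and only if $r(G)=0$ for some envelope $(G,\theta,j)$. By (R4), this means that $(B,\tau)$ has a split envelope. The criterion now follows from Proposition \ref{splitenv.prop}.

Assertion (a) holds because envelopes and $r(G)$ are compatible with scalar extension. For (b), let $\xi\in H^1(F,\SU(B,\tau_0))$ be a lift of the class of $\tau$. Twisting an envelope of $(B,\tau_0)$ by $\xi$ gives an envelope of $(B,\tau)$, and we apply \eqref{r.eq}. For (c), apply (b) and \eqref{split.eq} with $\tau_0$ hyperbolic, hence totally decomposable.
\end{proof}

\begin{cor}
Let $(B,\tau)$ have degree $8$.
\begin{enumerate}
\item[(a)] If $(B,\tau)$ is totally decomposable over an odd degree extension of $F$, then it is totally decomposable.
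\item[(b)] If $H^3(F,\mu_2)=0$, then $(B,\tau)$ is totally decomposable if and only if $2[B]=0$ and $\cd(\tau)$ is split.
\end{enumerate}
\end{cor}
\begin{proof}
The classes $2[B]$ and $[\cd(\tau)]$ have $2$-power order, so in both cases we may assume that they vanish. Let $(G,\theta,j)$ be an envelope. The group $\SU(B,\tau)$ splits over an extension of $2$-power degree. So does $G$, which has the same rank. Hence $r(G)$ has $2$-power order. This proves (b), since $H^3(F,\mu_2)$ is the $2$-torsion subgroup of $H^3(F)$. If $(B,\tau)_L$ is totally decomposable, corestriction and the projection formula give $[L:F]\,r(G)\in\cores_{F'/F}(F'^\times\cdot[B])$. When $[L:F]$ is odd, it follows that $e_3(\tau)=0$.
\end{proof}

\subsection{Algebras of index at most $4$}

Assume that $B=M_2(D)$ for a biquaternion algebra $D$ over $F'$ with trivial corestriction. For $\tau$ with split discriminant algebra, the invariants $e_3^{\hyp}(\tau)$ and $e_3^{\td}(\tau)$ of \cite{BMQ} are the relative invariants with respect to a hyperbolic and to a totally decomposable base point. By \cite[Lemma 6.10]{BMQ}, they satisfy
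\begin{equation}\label{td.eq}
e_3^{\td}(\tau)=e_3^{\hyp}(\tau)+\delta_{F'/F}(D),
\end{equation}
where $\delta_{F'/F}(D)$ is Barry's invariant \cite{Ba}, which has order at most $2$. We first check that a totally decomposable base point always exists. The argument is in the spirit of \cite{Ti78}.

\begin{lem}\label{base.lem}
The algebra $B=M_2(D)$ has a totally decomposable unitary involution.
\end{lem}
\begin{proof}
It suffices to show that $B$ is extended from a product of three quaternion $F$-algebras. This is clear if $F'\simeq F\times F$, and follows from \cite[(2.22)]{KMRT} if $D$ has index at most $2$. So assume that $D$ is a division algebra, and pick a unitary involution $\tau_1$ of $D$.

As in \S\ref{class.section}, we have $\SU(D,\tau_1)\simeq\Spin(h_0)$, where $\ad_{h_0}$ is an orthogonal involution of degree $6$ and discriminant $\delta$. Write $h_0$ as an orthogonal sum of three forms whose adjoint involutions have degree $2$, with discriminants $a$, $b$ and $ab\delta$. The product of their special orthogonal groups is a maximal torus of $\Orth^+(h_0)$, and it splits over $F'(\sqrt a,\sqrt b)$. So this field splits $D$. In particular $a\neq b$, and by a theorem of Albert \cite[Cor. 2.8]{Ti81a}, we have $D\simeq(a,x)\otimes(b,y)$ for some $x,y\in F'^\times$.

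We claim that $D'=(a,\alpha x)\otimes(b,\beta y)$ is not a division algebra for suitable $\alpha,\beta\in F^\times$. This is clear if one of $x$, $y$, $x/y$ lies in $F$. Otherwise $x$ and $y$ form an $F$-basis of $F'$, and $b-a=\alpha x-\beta y$ with $\alpha,\beta\in F^\times$. The Albert form of $D'$ then contains the isotropic form $\qform{a,\alpha x,-b,-\beta y}$, and the claim follows from \cite[(16.5)]{KMRT}.

Thus $D'$ is Brauer equivalent to a quaternion algebra with trivial corestriction, hence to $Q_{F'}$ for some quaternion $F$-algebra $Q$. We get $B\simeq\bigl((a,\alpha)\otimes(b,\beta)\otimes Q\bigr)_{F'}$.
\end{proof}

We can now answer the question stated after \cite[Lemma 6.11]{BMQ}.

\begin{cor}\label{td.cor}
For every unitary involution $\tau$ of $M_2(D)$ with split discriminant algebra, we have $e_3(\tau)=e_3^{\td}(\tau)$. The following conditions are equivalent:
\begin{enumerate}
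\item[(i)] $\tau$ is totally decomposable;
\item[(ii)] $e_3^{\td}(\tau)=0$;
\item[(iii)] $e_3^{\hyp}(\tau)=\delta_{F'/F}(D)$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\tau_0$ be a totally decomposable involution, given by Lemma \ref{base.lem}. By Theorem \ref{dec.thm}, we have $e_3(\tau_0)=0$ and $e_3^{\td}(\tau)=e_3^{\tau_0}(\tau)=e_3(\tau)$. The equivalences follow from the same theorem and \eqref{td.eq}.
\end{proof}

\end{document}
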